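\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The Ordinal Running Time of the\\ \textsc{Ford--Fulkerson} Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The \textsc{Ford--Fulkerson} algorithm can be continued through the ordinals
  by passing to limit flows. On networks with $m$ arcs its worst-case running
  time was known to lie between $\omega^{\lfloor m/25\rfloor}$ and $\omega^m$.
  We show that the leading exponent is exactly $\lfloor m/2\rfloor-3$ for all
  $m\geq 15$, and that it is $m/2-\sqrt{m/2}+O(1)$ if multiple arcs are
  forbidden. We also determine the exact supremum of the running times on
  simple networks with $n\geq 6$ vertices.
\end{abstract}

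\section{Introduction.}

The algorithm of \textsc{Ford} and \textsc{Fulkerson} \cite{FF} improves a
flow in a finite network by choosing an \emph{augmenting path} and sending as
much as possible along it. If the capacities are irrational this may go on
forever. The flows then converge, but their limit need not be a maximum flow.
So one takes the limit as the flow at time $\omega$ and continues. In this way
the algorithm becomes a computation along the \emph{ordinal numbers}, and one
may ask how long it can take when the paths are chosen as badly as possible.

It helps to picture some of the arcs as \emph{registers} which store their
residual capacities. The table shows five registers in a run on a network with
eleven arcs; here $\rho=(\sqrt5-1)/2$.

\begin{center}
  \begin{tabular}{|c||c|c|c|c|c|}
    \hline
    time & $Y_2$ & $Z_2$ & $W$ & $Y_1$ & $Z_1$\\
    \hline\hline
    $0$ & $1$ & $\rho$ & $0$ & $0$ & $0$\\
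    $1$ & $\rho^2$ & $0$ & $\rho$ & $0$ & $0$\\
    $2$ & $\rho^2$ & $\rho$ & $0$ & $\rho$ & $0$\\
    $3$ & $0$ & $\rho^3$ & $\rho^2$ & $\rho$ & $0$\\
    $4$ & $\rho^2$ & $\rho^3$ & $0$ & $\rho$ & $\rho^2$\\
    $8$ & $\rho^2$ & $\rho^3$ & $0$ & $\rho^3$ & $\rho^4$\\
    \hline
    $\omega$ & $\rho^2$ & $\rho^3$ & $0$ & $0$ & $0$\\
    $\omega\cdot2$ & $\rho^4$ & $\rho^5$ & $0$ & $0$ & $0$\\
    \hline
    $\omega^2$ & $0$ & $0$ & $0$ & $0$ & $0$\\
    \hline
  \end{tabular}

  \medskip
  {\small\emph{A run of length $\omega^2$.}}
\end{center}

We shall see that every further power of $\omega$ costs two arcs.

\begin{theorem}\label{main}
  Let $m\geq6$. Every run on a network with at most $m$ arcs is shorter than
  $\omega^{\lfloor m/2\rfloor-2}$. If $m\notin\{10,12,14\}$, then some such
  network has a run of length $\omega^{\lfloor m/2\rfloor-3}$.
\end{theorem}

For the three excluded values of $m$ we determine the exponent only to within
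one. In Theorem \ref{main} several arcs may join the same two vertices. A
network in which this does not happen is called \emph{simple}.

\begin{theorem}\label{simple}\mbox{}
  \begin{enumerate}[a)]
    \item Let $n\geq6$ and $d=\binom{n-2}{2}$. The supremum of the lengths of
    runs on simple networks with $n$ vertices is $\omega^{\lceil d/2\rceil}$.
    It is not attained.
    \item The greatest $k$ such that a simple network with at most $m$ arcs has
    a run of length $\omega^k$ is $m/2-\sqrt{m/2}+O(1)$.
  \end{enumerate}
\end{theorem}

All upper bounds hold for arbitrary initial flows, and all examples start from
the zero flow. For the upper bounds we show that a run must keep two
incommensurable numbers in store in order to pass from one limit to the next.
This uses up two dimensions of the space of flows for each power of $\omega$.
One more dimension is gained from an optimality property of the Euclidean
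algorithm. For the lower bounds we program nested loops of length $\omega$ on
the registers. In the extremal case the outermost loop has to supply the flow
which the inner loops consume.

Infinite runs go back to \cite{FF}. They cannot occur if shortest paths are
used, see \textsc{Edmonds} and \textsc{Karp} \cite{EK}. \textsc{Uri Zwick}
\cite{Zwick} showed that the smallest networks with an infinite run have six
vertices and eight arcs; this is the case of exponent $1$ in Theorem
\ref{main}. Transfinite runs of a related chip-firing process were studied by
\textsc{Backman} \cite{Backman}, and machines with real registers which take
ordinary limits at limit times by \textsc{Koepke} and \textsc{Seyfferth}
\cite{KS}.

The transfinite \textsc{Ford--Fulkerson} algorithm is due to \textsc{Spencer
Backman} and \textsc{Tony Huynh} \cite{BH}. They proved the upper bound
$\omega^m$ and the lower bound $\omega^{\lfloor m/25\rfloor}$, which leaves a
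factor of $25$ in the exponent undetermined. We use two of their ideas. Their
upper bound counts the arcs which are empty or saturated at a limit time, and
our Lemma \ref{rank} refines that count. Their lower bound simulates the
Euclidean algorithm and lets one copy of it recharge another, and so do all of
our examples.

\section{Transfinite Runs}

An augmenting path may pass an arc forwards if the arc is not saturated, and
backwards if it carries some flow. One step of the algorithm sends flow along
the path until some arc prevents it from sending more. The value of the flow
grows by the amount sent, so the amounts are summable and the flows converge at
limit times. We fix the notation.

\begin{definition}\mbox{}
  \begin{enumerate}[a)]
    \item A \textbf{network} is a finite directed multigraph with arc set $E$,
    two distinct vertices $s,t$, and real capacities $c(e)>0$. The other
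    vertices are \textbf{inner}. A \textbf{flow} is a function
    $f:E\to\mathbb R$ with $0\leq f\leq c$ which is conserved at all inner
    vertices.
    \item The \textbf{residual capacity} of $e$ is $c(e)-f(e)$ in the direction
    of $e$ and $f(e)$ in the opposite direction. An \textbf{augmenting path} is
    a path $P$ from $s$ to $t$ without repeated vertices which passes each of
    its arcs in a direction of positive residual capacity. Let
    $\chi_P\in\{0,\pm1\}^E$ be its signed incidence vector.
    \item A \textbf{run} of \textbf{length} $\theta$ consists of flows
    $(f_\alpha\mid\alpha\leq\theta)$ and augmenting paths $P_\alpha$ for
    $f_\alpha$, $\alpha<\theta$, such that
    \[ f_\beta=f_0+\sum_{\alpha<\beta}\varepsilon_\alpha\chi_{P_\alpha}
       \qquad(\beta\leq\theta), \]
    where the \textbf{amount} $\varepsilon_\alpha>0$ is the least residual
    capacity along $P_\alpha$. The arcs at which this minimum is attained
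    \textbf{block} at step $\alpha$. The \textbf{cost} of the run is
    $\sum_{\alpha<\theta}\varepsilon_\alpha$.
  \end{enumerate}
\end{definition}

The cost of a run is finite, so its length is countable. Hence every run can be
prolonged to one which ends in a maximum flow. The lengths of these complete
runs are the running times of \cite{BH}.

\section{Counting Dimensions}

Consider a connected network with $n$ vertices and $m$ arcs. Add an auxiliary
arc $e_0$ from $t$ to $s$, which carries the value of the flow. Then flows
become \emph{circulations}, i.e., functions on the arcs which are conserved at
every vertex. The real circulations form a vector space $\mathcal F$ with
\[ \dim\mathcal F=m-n+2. \]
Each arc $e$ defines the linear functional $g\mapsto g(e)$ on $\mathcal F$. For
a set $X$ of arcs let $\rk X$ be the rank of the corresponding functionals.

Fix a run. Let $B(\alpha+1)$ be the set of arcs which block at step $\alpha$.
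Since $\chi_{P_\alpha}$ does not vanish on them, $\rk B(\alpha+1)\geq1$. For a
limit time $\lambda$ let $B(\lambda)$ be the set of arcs which block cofinally
often before $\lambda$. Then $f_\lambda(e)\in\{0,c(e)\}$ for $e\in B(\lambda)$.

Given $\lambda$, choose $\alpha_0<\lambda$ so that only arcs of $B(\lambda)$
block at the steps in $[\alpha_0,\lambda)$, and so that the total amount of
these steps is smaller than every capacity. Call $\alpha$ \emph{late} if
$\alpha_0<\alpha<\lambda$, and put
\[ x_\alpha(e)=|f_\lambda(e)-f_\alpha(e)|\qquad(e\in B(\lambda)). \]
An arc $e$ which blocks at a step $\alpha\in[\alpha_0,\lambda)$ must satisfy
$f_{\alpha+1}(e)=f_\lambda(e)$. This has the following consequences.
\begin{enumerate}[(1)]
  \item For late $\alpha$, each entry of $x_{\alpha+1}-x_\alpha$ is $0$ or
  $\pm\varepsilon_\alpha$. If $e$ blocks at step $\alpha$, then
  $x_\alpha(e)=\varepsilon_\alpha$ and $x_{\alpha+1}(e)=0$.
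  \item For late $\mu$ we have $B(\mu)\subseteq B(\lambda)$, and
  $f_\lambda-f_\mu$ vanishes on $B(\mu)$.
  \item Every arc of $B(\lambda)$ is passed in both directions at late steps,
  since its flow keeps leaving and regaining the same value. In particular no
  arc of $B(\lambda)$ is incident with $s$ or $t$.
\end{enumerate}

\begin{lemma}\label{rank}
  Let $\lambda$ be a limit time and let $\mu$ be late.
  \begin{enumerate}[a)]
    \item There is no $a>0$ such that all entries of $x_\mu$ lie in
    $a\mathbb Z$.
    \item $\rk B(\lambda)\geq\rk B(\mu)+2$.
    \item If $\lambda$ is a multiple of $\omega^k$, $k\geq1$, then
    $\rk B(\lambda)\geq2k+1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  a) Otherwise (1) shows by induction that the entries of $x_{\mu+j}$ and the
  amounts $\varepsilon_{\mu+j}$ lie in $a\mathbb Z$ for all $j<\omega$. Then the
  cost is infinite.

  b) Take the circulations which vanish on $B(\mu)$ and restrict them to
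  $B(\lambda)$. The restrictions form a space of dimension
  $\rk B(\lambda)-\rk B(\mu)$ which is defined over $\mathbb Q$. By (2) it
  contains the restriction of $f_\lambda-f_\mu$. If its dimension were at most
  $1$, it would be spanned by an integer vector, contrary to a).

  c) Use b) and induction on $k$. Take for $\mu$ a late successor if $k=1$, and
  a late multiple of $\omega^{k-1}$ if $k>1$.
\end{proof}

So a run of length $\omega^k$ requires $\dim\mathcal F\geq2k+1$. We have to
exclude equality. For $k=1$ the reason is graph-theoretic. The following lemma
contains the minimality statement of \cite{Zwick}.

\begin{lemma}\label{six}
  If there is a run of length $\omega$, then $n\geq6$ and
  $\dim\mathcal F\geq4$.
\end{lemma}

\begin{proof}
  Let $\lambda=\omega$, and let $H$ be the union of the cycles $P_\alpha+e_0$
  for late $\alpha$. This is a connected graph of minimum degree at least $2$.
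  Divide its arcs into \emph{threads}, the classes of the equivalence relation
  generated by meeting at a vertex of degree $2$. Each cycle of $H$ is a union
  of threads. For late $\alpha$ the circulation $f_\lambda-f_\alpha$ is
  supported in $H$, so its absolute value is constant on each thread. Call this
  constant the \emph{load} of the thread, and call a thread \emph{active} if it
  meets $B(\lambda)$.

  Suppose that each late cycle contains at most two active threads. By (1),
  each late step sets one positive load of an active thread to $0$ and changes
  at most one other. So the number of active threads with positive load never
  grows. Once it is constant, every step just transfers a load to an unloaded
  active thread. Then the amounts take only finitely many values and the cost is
  infinite. Hence some late cycle $C$ contains three active threads.

  Let $T$ be the thread of $e_0$. Every late cycle passes $T$ in the same
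  direction. It therefore enters the final vertex of $T$ through $T$, and can
  use another arc at that vertex only to leave it. By (3), neither $T$ nor the
  thread which follows $T$ on $C$ is active. Symmetrically, the thread which
  precedes $T$ on $C$ is not active. These three threads are distinct, since $C$
  has more than two threads. So $C$ has at least six threads, and $H$ has at
  least six vertices of degree at least $3$. Thus $n\geq6$, and $H$ has at least
  three more arcs than vertices. Its circulations form a space of dimension at
  least $4$.
\end{proof}

For $k\geq2$ the reason is arithmetical. A \emph{pair} consists of two positive
reals with irrational ratio, and its \emph{size} is their sum. A \emph{Euclidean
step} replaces the larger member by the difference of the two. It reduces the
size by the number subtracted, and under iteration the size tends to $0$. So the
numbers subtracted by the Euclidean algorithm add up to the initial size. We
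show that no infinite computation of type (1) is cheaper, however many registers
it has.

\begin{lemma}\label{euclid}
  Let $\{y,z\}$ be a pair. Let $x_0,x_1,\ldots$ be vectors of nonnegative reals
  such that all entries of $x_0$ lie in $\{0,y,z,y+z\}$. Suppose that for each
  $j<\omega$ the number $\varepsilon_j>0$ is an entry of $x_j$, and that all
  entries of $x_{j+1}-x_j$ are $0$ or $\pm\varepsilon_j$. Then
  $\sum_j\varepsilon_j\geq y+z$.
\end{lemma}

\begin{proof}
  Assume that $\sum_j\varepsilon_j<y+z$. Say that a pair $\{u,w\}$
  \emph{generates} the numbers $au+bw$ with $a,b\in\{0,1,2,\ldots\}$. A number
  which is generated remains so after a Euclidean step. Starting from $\{y,z\}$,
  we choose for each $j$ a pair which generates all entries of $x_j$ and has
  size at least $y+z-\sum_{i<j}\varepsilon_i$. Each pair will arise from the
  previous one by finitely many Euclidean steps, at least one.

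  Let $\{u,w\}$ be the pair for $j$. Then $\varepsilon_j<u+w$, so
  $\varepsilon_j$ is a multiple of one member, say $\varepsilon_j=qw$ with
  $q\geq1$, and $(q-1)w<u$. It suffices to generate all nonnegative numbers of
  the form
  \[ \xi=au+(b-q)w\qquad(a,b\in\{0,1,2,\ldots\}), \]
  while reducing the size by at most $qw$.

  \emph{Case 1: $w>u$.} Then $q=1$. Put $p=\lfloor w/u\rfloor$. After $p+1$
  Euclidean steps we have the pair $\{w-pu,(p+1)u-w\}$ of size $u$. If $b\geq1$,
  then $\xi$ was generated before. If $b=0$, then $a\geq p+1$ and
  $\xi=((p+1)u-w)+(a-p-1)u$ is generated.

  \emph{Case 2: $w<u$.} Put $p=\min(q,\lfloor u/w\rfloor)$, so that $p\geq1$ and
  $p\in\{q-1,q\}$. After $p$ Euclidean steps we have the pair $\{u-pw,w\}$, and
  \[ \xi=a(u-pw)+(ap+b-q)w. \]
  We check that $ap+b\geq q$. If $a=0$, this follows from $\xi\geq0$. If
  $a\geq2$, then $ap\geq p+1\geq q$. If $a=1$, it could fail only for $p=q-1$
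  and $b=0$; but then $u<qw$ and $\xi<0$.

  This completes the recursion. It performs infinitely many Euclidean steps, so
  the sizes tend to $0$. But they are at least $y+z-\sum_j\varepsilon_j>0$.
\end{proof}

\begin{theorem}\label{upper}
  If a connected network with $n$ vertices and $m$ arcs has a run of length
  $\omega^k$, $k\geq1$, then $n\geq6$ and $m\geq n+2k$. Moreover, at least
  $2k+1$ arcs join two distinct inner vertices.
\end{theorem}

\begin{proof}
  The last assertion follows from Lemma \ref{rank} c) and (3). By Lemma
  \ref{six} it remains to show $\dim\mathcal F\geq2k+2$ for $k\geq2$. Suppose
  that $\dim\mathcal F\leq2k+1$. Let $\lambda=\omega^k$ and let $\mu$ be a late
  multiple of $\omega^{k-1}$. As $\rk B(\mu)\geq2k-1$, the circulations which
  vanish on $B(\mu)$ form a space of dimension at most $2$. By (2) it contains
  $g=f_\lambda-f_\mu$.

  Orient the arcs so that $g\geq0$, and subtract from $g$ the largest possible
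  multiple of a directed cycle in its support. This lowers the dimension of the
  space of circulations carried by the support. So after at most two such
  subtractions nothing is left. Hence there are $y,z\geq0$ with
  $|g(e)|\in\{0,y,z,y+z\}$ for all arcs $e$, including $e_0$. By Lemma
  \ref{rank} a), $\{y,z\}$ is a pair. Since $\mu+\omega<\lambda$, Lemma
  \ref{euclid} and (1) give the contradiction
  \[ y+z\leq\sum_{j<\omega}\varepsilon_{\mu+j}
     <\sum_{\mu\leq\alpha<\lambda}\varepsilon_\alpha=g(e_0)\leq y+z. \qedhere \]
\end{proof}

\section{Arcs as Registers}

We turn to the construction of long runs. The inner vertices will be called
$1,2,3,\ldots$, and we write $1234$ for a path through $s,1,2,3,4,t$. Arcs at
$s$ or $t$ are \emph{terminal}.

A \emph{register of type $ij$} is an arc between the inner vertices $i$ and $j$.
Its \emph{content} is its residual capacity in the direction from $i$ to $j$. A
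path which passes it from $i$ to $j$ \emph{lowers} the content, and a path in
the other direction \emph{raises} it. We always start from the zero flow. A
register which is initially empty is therefore an arc from $j$ to $i$. A
register which is initially \emph{loaded} with $x>0$ is an arc from $i$ to $j$
of capacity $x$.

Terminal arcs and initially empty registers are given a capacity greater than
the cost of the run to be constructed. Then the amount of a step is the least
content of a register which it lowers, provided that no loaded register is
raised above its initial content.

The following example is the one shown in the introduction. It is within one arc
of the bound of Theorem \ref{upper}.

\begin{lemma}\label{ladder}
  For every $k\geq1$ there is a network with $2k+7$ arcs and a run of length
  $\omega^k$. For $k=1$, eight arcs suffice.
\end{lemma}

\begin{proof}
  Take arcs from $s$ to $1,3,4$ and from $1,2,4$ to $t$. Take registers
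  $Y_1,\ldots,Y_k$ of type $12$, a register $W$ of type $32$, and registers
  $Z_1,\ldots,Z_k$ of type $34$. Consider the following program.
\begin{verbatim}
Loop(i):
   repeat omega times
      augment along 1234 through Y(i),   W, Z(i)
      augment along 4321 through Z(i),   W, Y(i-1)
      augment along 1234 through Y(i),   W, Z(i)
      augment along 4321 through Z(i-1), W, Y(i)
      Loop(i-1)
\end{verbatim}
  For $i=1$ the second path is shortened to $432$, the fourth to $321$, and the
  last line is omitted.

  We claim that if $(Y_i,Z_i)=(u,\rho u)$, while $W$ and all $Y_j,Z_j$ with
  $j<i$ are empty, then \texttt{Loop(i)} is a run of length $\omega^i$ and cost
  $2iu/\rho$ which leaves these registers empty. Recall that $\rho+\rho^2=1$.
  The first four steps have the amounts $\rho u,\rho u,\rho^2u,\rho^2u$ and
  produce
  \[ (Y_i,Z_i)=(\rho^2u,\rho^3u),\qquad W=0,\qquad
     (Y_{i-1},Z_{i-1})=(\rho u,\rho^2u). \]
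  By induction the first round has cost $2u+2(i-1)u$, and it restores the initial
  situation with $\rho^2u$ in place of $u$. The claim follows by summing a
  geometric series. Now load $Y_k,Z_k$ with $1,\rho$. These contents are never
  exceeded.

  For $k=1$ replace the arcs from $s$ to $4$ and from $1$ to $t$ by one arc of
  large capacity from $1$ to $4$, and use $1432$ and $3214$ in place of $432$
  and $321$.
\end{proof}

In our other examples the registers are not so conveniently placed, and their
contents have to be carried to the place where they are needed. We isolate what
is required.

\begin{definition}\label{machine}
  Let $k\geq2$. A \textbf{machine of height $k$} consists of registers
  $R_1,\ldots,R_{2k+1}$ in a network and a graph $\Gamma$ on these registers
  with the following properties. The paths in question pass no $R_j$ other than
  those named, but they may pass arcs which do not belong to the machine.
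  \begin{enumerate}[a)]
    \item If $R,R'$ are adjacent in $\Gamma$, then some path lowers $R$ and
    raises $R'$. If $R'$ is empty and $R$ is not, this step is the \textbf{move}
    $R\to R'$.
    \item $R_2$ is adjacent to $R_1$ and $R_3$. Some path lowers $R_1$ and $R_3$
    and raises $R_2$.
    \item A fixed finite sequence of paths transforms the contents
    $(u,0,v,0,0)$ of $R_1,\ldots,R_5$ into $(u,0,v,v,u)$, for all $u,v>0$. All
    amounts and all nonzero contents on the way are $u$ or $v$.
    \item $R_4$ is adjacent to an earlier register. Each $R_j$ with $j\geq5$ can
    be reached from $R_4$ in $\Gamma$ through registers earlier than $R_j$,
    avoiding $R_1$ and $R_3$.
  \end{enumerate}
\end{definition}

Suppose that exactly two registers in a connected subgraph of $\Gamma$ are
nonempty. Then their contents can be \emph{carried}, in some order, to any two
prescribed registers of the subgraph by a bounded number of moves. Indeed, join
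an occupied register which is not a target to an empty target by a path in the
subgraph. Shift the contents on this path forward, the foremost into the target
and the next, if there is one, into the place of the foremost. This fills one
more target.

\begin{lemma}\label{nest}
  For every machine of height $k$ there is a constant $C$ with the following
  property. Let $R_1,R_3$ hold a pair $\{u,v\}$ with $u>v$, and let the other
  $R_j$ be empty. Then there is a run of length $\omega^k$ and cost at most
  $C(u+v)$ which empties the machine, provided that neither the capacities of
  the $R_j$ nor the arcs outside the machine restrict the amounts. The paths and
  amounts depend only on the initial contents of $R_1,R_3$. After the first step
  no content exceeds $\max(v,u-v)$.
\end{lemma}

\begin{proof}
  The routine \texttt{Subtract} augments along the path of Definition
  \ref{machine} b), and then moves the content of $R_2$ to that one of $R_1,R_3$
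  which has become empty. This is a Euclidean step, and its cost is twice the
  decrease in size. Let \texttt{Nest(1)} repeat \texttt{Subtract} $\omega$
  times. For $2\leq i\leq k$ define:
\begin{verbatim}
Nest(i):
   repeat omega times
      Subtract until the size has dropped by at least one half
      copy the pair from R(1),R(3) to R(4),R(5)
      carry the copy to R(2i),R(2i+1), avoiding R(1),R(3)
      Nest(i-1)
      carry the pair from R(2i),R(2i+1) to R(1),R(3)
\end{verbatim}
  Copying is possible by c) and carrying by d). We claim that \texttt{Nest(i)},
  started with a pair of size $\sigma$ in $R_1,R_3$ and nothing else in
  $R_1,\ldots,R_{2i+1}$, uses no other $R_j$, has length $\omega^i$ and cost at
  most $C_i\sigma$, and empties these registers. For $i=1$ this holds with
  $C_1=2$. For $i>1$, induction shows that a round consists of a run of length
  $\omega^{i-1}$ and finitely many other steps. If the round starts with size
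  $\tau$, its cost is at most $(C_{i-1}+D)\tau$, where $D$ depends only on the
  machine, and it ends with size at most $\tau/2$. So we may take
  $C_i=2(C_{i-1}+D)$, and all contents tend to $0$. Finally, every nonzero
  content after the first step belongs to a pair which arises from $\{u,v\}$ by
  at least one Euclidean step.
\end{proof}

\section{Extremal Networks on Six Vertices}

We now save the last arc in Lemma \ref{ladder}. The network will contain a
machine of height $k-1$ and two further registers $F$ and $G$. The paths of the
machine lower $F$ and $G$, which therefore act as its \emph{fuel}. At the same
time $F$ and $G$ hold the only two numbers which survive when the machine has
run empty. From these numbers we have to extract a very small pair, without
using up the fuel.

\begin{lemma}\label{tight}
  For every $k\geq5$ there is a network with six vertices, $2k+6$ arcs, and a
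  run of length $\omega^k$.
\end{lemma}

\begin{proof}
  Take arcs from $s$ to $1,2,3$ and from $3,4$ to $t$. Take a register $F$ of
  type $14$, a register $G$ of type $24$, and registers $R_1,\ldots,R_{2k-1}$ of
  the following types.
  \begin{center}
    \begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
      \hline
      $R_1$ & $R_2$ & $R_3$ & $R_4$ & $R_5$ & $R_6$ & $R_7$ & $R_8$ & $R_9$ &
      $R_j$, $j\geq10$\\
      \hline
      $14$ & $13$ & $23$ & $12$ & $23$ & $21$ & $21$ & $31$ & $41$ & $23$\\
      \hline
    \end{tabular}
  \end{center}
  These are $2k+6$ arcs.

  \emph{The machine.} Two registers $R_i,R_j$ are adjacent if their types form
  a column of the next table. The table gives the paths for the moves in both
  directions. A letter $F$ or $G$ indicates that the path also lowers that
  register.
  \begin{center}\small
    \begin{tabular}{|c|c|c|c|c|c|c|}
      \hline
      types & $13,12$ & $13,14$ & $13,23$ & $23,21$ & $21,31$ & $31,41$\\
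      \hline
      $\rightarrow$ & $213$ & $2413,G$ & $1324,G$ & $123$ & $213$ & $314$\\
      $\leftarrow$ & $3124,G$ & $314$ & $2314,F$ & $3214,F$ & $3124,G$ &
      $2413,G$\\
      \hline
    \end{tabular}
  \end{center}
  This gives a) and d) of Definition \ref{machine}. The path $2314$ through
  $R_3,R_2,R_1$ gives b). For c), start from $(u,0,v,0,0)$ and augment along
  $3214$ through $R_5,R_4,R_1$ to get $(0,0,v,u,u)$. The moves
  $R_3\to R_2\to R_1$ and $R_4\to R_2$ give $(v,u,0,0,u)$. Augment along $3214$
  through $R_3,R_4,R_1$ to get $(0,u,v,v,u)$, and move $R_2\to R_1$. So we have
  a machine of height $k-1$.

  Suppose that two of the $R_j$ hold a pair of size $\sigma$ and the others are
  empty. For $\eta>0$ consider the following routine.
\begin{verbatim}
Finish(eta):
   carry the pair to R(1),R(3)
   Subtract until the size is less than eta
   carry the pair to R(1),R(4)                      (*)
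   carry the pair to R(1),R(3)
   Nest(k-1)
\end{verbatim}
  If the fuel suffices, this is a run of length $\omega^{k-1}$ which empties the
  machine. Its cost is at most $K\sigma$, where $K\geq1$ does not depend on the
  pair or on $\eta$. Let $\{u,v\}$ be the pair after the line $(*)$. At this
  point we may insert the moves $R_1\to R_2\to R_1$ and $R_4\to R_2\to R_4$ any
  finite number of times. In this way we can \emph{burn} any amount $iu+jv$ of
  $G$, where $i,j<\omega$, at a cost of twice that amount and with no effect on
  the other registers.

  Fix $\delta\in(0,1)$ so small that $0<r<\delta a$ implies $p\geq6K$, where
  \[ J=\lfloor a/(2r)\rfloor,\qquad p=\lfloor J/10\rfloor,\qquad q=J-p. \]
  A position is \emph{good with parameter $a$} if the machine is empty, $F=a$
  and $G=5a+r$, where $0<r<\delta a$ and $r/a$ is irrational. We describe a
  \emph{round} which leads from one good position to another. In the tables,
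  $+$ and $-$ mark the registers which are raised and lowered, in their order on
  the path.

  \emph{First part of the round.} Perform the following seven steps, each of
  amount $a$.
  \begin{center}
    \begin{tabular}{|c|l|l|c|}
      \hline
      path & registers & content $a$ afterwards & $G$ afterwards\\
      \hline
      $3214$ & $R_3^+\ R_4^+\ F^-$ & $R_3,R_4$ & $5a+r$\\
      $3124$ & $R_2^+\ R_4^-\ G^-$ & $R_2,R_3$ & $4a+r$\\
      $2413$ & $G^-\ R_1^+\ R_2^-$ & $R_1,R_3$ & $3a+r$\\
      $2314$ & $R_3^-\ R_2^+\ R_9^+$ & $R_1,R_2,R_9$ & $3a+r$\\
      $2413$ & $G^-\ F^+\ R_2^-$ & $F,R_1,R_9$ & $2a+r$\\
      $2413$ & $G^-\ R_9^-\ R_8^+$ & $F,R_1,R_8$ & $a+r$\\
      $3124$ & $R_8^-\ R_6^+\ G^-$ & $F,R_1,R_6$ & $r$\\
      \hline
    \end{tabular}
  \end{center}
  Now $F=R_1=R_6=a$ and $G=r$, and all other registers are empty.

  \emph{Second part.} As long as $R_1\geq2r$, the three steps
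  \[ 3124:\ R_2^+R_7^+G^-,\qquad 3214:\ R_3^+R_7^-R_1^-,\qquad
     1423:\ R_1^-G^+R_3^- \]
  have amount $r$. Together they lower $R_1$ by $2r$, raise $R_2$ by $r$, and
  change nothing else. Perform them $p$ times, move $R_2\to R_4$, and perform
  them $q$ more times. The nonzero contents are now
  \[ F=R_6=a,\quad G=r,\quad R_2=qr,\quad R_4=pr,\quad R_1=r':=a-2Jr. \]
  Here $0<r'<2r$, and $\{r,r'\}$ is a pair.

  \emph{Third part.} Perform the following steps. The amounts are as stated
  because $2qr<a$ and $q\geq9p$.
  \begin{center}
    \begin{tabular}{|c|l|c|}
      \hline
      path & registers & amount\\
      \hline
      $324$ & $R_3^+\ G^-$ & $r$\\
      $123$ & $R_7^+\ R_3^-$ & $r$\\
      $213$ & $R_6^-\ R_2^-$ & $qr$\\
      $3214$ & $R_3^+\ R_6^-\ F^-$ & $a-qr$\\
      $1423$ & $F^-\ G^+\ R_3^-$ & $qr$\\
      $23$ & $R_3^-$ & $a-2qr$\\
      $3124$ & $R_2^+\ R_4^-\ G^-$ & $pr$\\
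      $2413$ & $G^-\ F^+\ R_2^-$ & $pr$\\
      \hline
    \end{tabular}
  \end{center}
  The nonzero contents are now
  \[ F=pr,\qquad G=(q-2p)r\geq7pr,\qquad R_1=r',\qquad R_7=r. \]

  \emph{Fourth part.} Run \texttt{Finish} with $\eta=\delta pr/6$. Without
  burning, its cost is at most $3Kr\leq pr/2$. So the fuel suffices, and the
  final contents $a'$ of $F$ and $b'$ of $G$ satisfy
  \[ pr/2\leq a'\leq pr,\qquad b'\geq6a',\qquad \eta\leq\delta a'/3. \]
  The pair $\{u,v\}$ at $(*)$ has size less than $\eta$. Hence there is
  $i<\omega$ with $5a'+\eta<b'-iu\leq5a'+2\eta$. The three numbers
  \[ b'-iu,\qquad b'-iu-u,\qquad b'-iu-v \]
  lie strictly between $5a'$ and $5a'+\delta a'$. As $u/v$ is irrational, one of
  them is an irrational multiple of $a'$. Burn the corresponding amount of $G$.
  During this part $F$ and $G$ only decrease, and they end with positive
  contents, so they never restrict an amount. We arrive at a good position with
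  parameter $a'\leq pr\leq a/20$.

  The round has length $\omega^{k-1}$. Its four parts cost at most $7a$, $2a$,
  $8a$ and $2a$, and throughout the round $F\leq a$ and $G\leq5a+r$. So we may
  load $F$ and $G$ according to any good position and perform $\omega$ rounds.
  The total cost is finite, and the length is $\omega^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  Suppose that a network with at most $m$ arcs has a run of length $\omega^k$,
  $k\geq1$. Theorem \ref{upper}, applied to the component of $s$, gives
  $m\geq2k+6$. So there is no run of length $\omega^{\lfloor m/2\rfloor-2}$, and
  hence no longer one. The lower bound is trivial for $m=6,7$. It follows from
  Lemma \ref{ladder} for $m=8$ and for odd $m\geq9$, and from Lemma \ref{tight}
  for even $m\geq16$.
\end{proof}

Subdividing an arc changes neither $m-n$ nor the runs. So for $k\geq5$ the
inequality $m\geq n+2k$ of Theorem \ref{upper} is sharp for every $n\geq6$.

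\section{Simple Networks}

Machines can also be built without multiple arcs. Suppose that every inner
vertex receives an arc from $s$ and sends an arc to $t$. For distinct $i,j,l$,
declare registers of types $ij$ and $lj$ adjacent, and likewise registers of
types $ij$ and $il$. The paths $ijl$ and $lij$, respectively, move the content
of the first register to the second. Let
\[ R_1,R_2,R_3,R_4,R_5\quad\text{have the types}\quad 13,\ 23,\ 24,\ 14,\ 12. \]
These registers form a machine of height $2$. Condition d) is clear, and the
path $1324$ gives b). The path $4231$ lowers $R_2$ and raises $R_1$ and $R_3$,
and c) is obtained from $(u,0,v,0,0)$ as follows.
\begin{center}
  \begin{tabular}{|l|c|}
    \hline
    steps & contents afterwards\\
    \hline
    $R_3\to R_4$,\quad $R_1\to R_2$ & $(0,u,0,v,0)$\\
    $4231$ & $(u,0,u,v,0)$\\
    $R_1\to R_5$,\quad $R_4\to R_1\to R_2$,\quad $R_3\to R_4$ & $(0,v,0,u,u)$\\
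    $4231$ & $(v,0,v,u,u)$\\
    $R_1\to R_2$,\quad $R_4\to R_1$,\quad $R_3\to R_4$,\quad $R_2\to R_3$ &
    $(u,0,v,v,u)$\\
    \hline
  \end{tabular}
\end{center}
We obtain machines of greater height by appending registers, each adjacent to an
earlier $R_j$ with $j\geq4$. Load $R_1$ with $1$ and $R_3$ with $\rho$. In the
run of Lemma \ref{nest} no content exceeds $\rho$ after the first step, so the
capacities of these two registers are respected.

\begin{proof}[Proof of Theorem \ref{simple}]
  a) Put $k=\lfloor(d-1)/2\rfloor$, so that $k+1=\lceil d/2\rceil$. At most
  $d<2(k+1)+1$ arcs join two distinct inner vertices. By Theorem \ref{upper}
  every run is shorter than $\omega^{k+1}$.

  Conversely, take the inner vertices $1,\ldots,n-2$. Continue $R_1,\ldots,R_5$
  by one register of each remaining type $ij$ with $i<j$, in the order
  \[ 34,\quad 15,\ 25,\ 35,\ 45,\quad 16,\ 26,\ \ldots, \]
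  and omit the last one if $d$ is even. The types $34$ and $1j$ are adjacent to
  $14$, and for $i>1$ and $j\geq5$ the type $ij$ is adjacent to $1j$. So we have
  a machine of height $k$ in a simple network, and a run of length $\omega^k$
  which empties it. Now augment along $31$ and along $42$. These two steps raise
  $R_1$ and $R_3$ to their capacities $1$ and $\rho$, and the run can be
  repeated. With sufficiently large capacities on the other arcs we get a run of
  length at least $\omega^k\cdot j$ for any given $j<\omega$.

  b) It suffices to show that the least number of arcs of a simple network with
  a run of length $\omega^k$ is $2k+2\sqrt k+O(1)$. We may assume that such a
  network is connected, with $n$ vertices. Theorem \ref{upper} gives
  $\binom{n-2}{2}\geq2k+1$, hence $n>2\sqrt k$, and the number of arcs is at
  least $2k+n$.

  For the converse let $k\geq3$. Take the inner vertices $1,2,3,4$ with their
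  eight terminal arcs, and continue $R_1,\ldots,R_5$ by $2k-4$ initially empty
  registers of type $14$. They are adjacent to $R_5$, so this is a machine of
  height $k$. It remains to replace these $2k-4$ parallel arcs. Let $h$ be least
  with $\binom{h-1}{2}\geq2k-4$; then $h=2\sqrt k+O(1)$. Add new vertices and a
  \emph{chain} of arcs
  \[ 4\to v_h\to v_{h-1}\to\cdots\to v_1\to1. \]
  Represent each of the $2k-4$ registers by its own \emph{chord}
  $v_j\to v_i$, where $j\geq i+2$. Chain and chords get large capacities. To
  pass a register from $4$ to $1$, follow the chain to $v_j$, take the chord,
  and follow the chain from $v_i$; to pass it from $1$ to $4$, reverse this
  route. No path passes two of these registers, so no vertex is repeated.

  The content of a register is the flow on its chord. The flow on an arc of the  chain is the sum of the contents of the registers whose routes contain it.
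  Hence the chain never reduces an amount, and the run is reproduced step by
  step. The new network is simple and has $2k+h+10$ arcs.
\end{proof}

Two finer questions are not answered here. For $m=10,12,14$ our results show
only that the leading exponent is $m/2-4$ or $m/2-3$. And while Theorem
\ref{simple} a) gives an exact supremum, Theorem \ref{main} determines the
leading exponent of the longest runs and not the rest of their \textsc{Cantor}
normal form.

\end{document}
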